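\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{restated}{Theorem~\ref{thm:main}}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{On tree decompositions whose trees are minors:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Answering a question of Dvo\v{r}\'ak, Blanco, Cook, Hatzel, Hilaire, Illingworth, and McCarty
found connected graphs of treewidth~$2$ in which no minor indexes a tree decomposition of small
width. We give a short proof of their theorem, based on one counting argument about pendant
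paths. The same argument also gives $2$-connected examples.
\end{abstract}

\section{Introduction}

Treewidth measures the bags of a tree decomposition and ignores the tree that indexes them. How
closely can that tree be made to resemble the graph while the bags stay small? Some features do
carry over. For instance, Ding and Oporowski~\cite{DO} showed that a bound on the maximum degree
can be passed from the graph to the tree. In 2019, Dvo\v{r}\'ak asked for much more, namely that
the tree be found inside the graph.

\begin{question}[\cite{Dvorak}]\label{q:dvorak}
Can every connected graph $G$ be given a tree decomposition that is indexed by a subtree of $G$
and whose width is polynomially bounded in the treewidth of $G$?
\end{question}

\noindent Blanco, Cook, Hatzel, Hilaire, Illingworth, and McCarty showed that no bound is
possible, even if minors are allowed in place of subtrees.

\begin{theorem}[\cite{BCHHIM}]\label{thm:main}
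Let $k$ be a positive integer. Some connected graph $G$ of treewidth~$2$ has the property that
every tree decomposition of $G$ indexed by a minor of $G$ has width at least~$k$.
\end{theorem}

There have been two recent developments. Bourneuf, Joret, Micek, Milani\v{c}, and
Pilipczuk~\cite{BJMMP} proved that a spanning tree can always index a decomposition whose width is
bounded in terms of the \emph{pathwidth}. Chen and Liao~\cite{CL} adapted
Theorem~\ref{thm:main} to disprove a related conjecture of Hickingbotham; their proof invokes the
main reduction of~\cite{BCHHIM}.

We give a self-contained proof of Theorem~\ref{thm:main} that avoids this reduction. The plan is
still that of Blanco et al.: pass to spanning trees, and hang very different trees from the
vertices of a ``reflected-tree''. As they record, the passage to spanning trees and a graph
containing the reflected-tree also appear in the thesis of
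Hickingbotham~\cite[Lemma~7.2.1 and Theorem~7.5.1]{Hick}.

The simplification has two sources. First, Blanco et al.\ hang complete trees of varying heights
and degrees, and they control these by a degree argument together with a lemma on the height of
tree decompositions of paths. We hang only paths and only count vertices
(Lemma~\ref{lem:legs}). Second, they go on to build a new decomposition in which every vertex lies
in its own bag, and to find a matching whose fundamental cycles all meet. We need neither step,
since a large bag can be read off from a single path of the original decomposition tree.

Our graphs have order doubly exponential in $k$, whereas those of~\cite{BCHHIM} have order a tower
of height exponential in $k$. A small change also makes them $2$-connected, a case that was left
open in~\cite{BCHHIM}. We treat this separately in Section~\ref{sec:2conn}.

The next section fixes notation and sketches the argument.

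\section{Preliminaries}

All graphs are finite and simple. We sometimes identify a subgraph with its vertex set, and we
call a set of vertices \emph{connected} if it induces a connected subgraph.

\begin{definition}
Let $G$ be a graph, $T$ a tree, and $\B=(B_x : x\in V(T))$ a family of subsets of $V(G)$, called
\emph{bags}. For $X\subseteq V(G)$, put
\[
  T_X := T[\{x : B_x\cap X\neq\varnothing\}],
\]
and write $T_v$ for $T_{\{v\}}$. We call $(T,\B)$ a \emph{tree decomposition} of $G$,
\emph{indexed} by $T$, if every $T_v$ is non-empty and connected, and $T_u$ meets $T_v$ for every
edge $uv$ of $G$.
\end{definition}

The \emph{width} of $(T,\B)$ is $\max_x|B_x|-1$, and the \emph{treewidth} of $G$ is the least width
of any of its tree decompositions. It is immediate from the definition that
\begin{equation}\label{eq:connected}
  \text{if $X$ is connected in $G$, then $T_X$ is a subtree of $T$.}
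\end{equation}
We also use the standard fact that series-parallel graphs have treewidth at most~$2$.

Our aim is to find one bag that meets $k$ disjoint sets. When $T$ is a spanning tree of $G$, a set
$X$ and its subtree $T_X$ both lie in $G$, so we can compare their positions. In
Section~\ref{sec:reduction} we construct sets $S$ for which $T_S$ has to meet $S$. In
Section~\ref{sec:construction} we find an edge of $T$ and $k$ disjoint connected sets, each of
which contains such a set $S$ on both sides of that edge. By~\eqref{eq:connected}, the bag at
either end of the edge then meets all $k$ sets.

It is enough to consider spanning trees because of the following observation
(\cite[Lemma~7.2.1]{Hick}, \cite[Lemma~2.5]{BCHHIM}), whose proof we recall.

\begin{lemma}\label{lem:spanning}
If a connected graph $G$ has a tree decomposition $(T,\B)$ indexed by a minor of $G$, then it has
one of the same width indexed by a spanning tree of $G$.
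\end{lemma}

\begin{proof}
Let $(Z_x : x\in V(T))$ be the branch sets of a model of $T$ in $G$. As $G$ is connected, we can
enlarge them until they partition $V(G)$. Take a spanning tree of each $G[Z_x]$ and, for each
$xy\in E(T)$, one edge between $Z_x$ and $Z_y$. Together these form a spanning tree $T'$ of $G$.
Give every vertex of $Z_x$ the bag $B_x$. The bags are the same sets as before, and each $T'_v$ is
connected because it arises from $T_v$ by expanding every vertex $x$ into the tree on $Z_x$.
\end{proof}

\section{Reduction to anchored decompositions}\label{sec:reduction}

We attach paths to the vertices of a graph, one vertex at a time. At each step the new paths are
shorter than the previous ones, but they outnumber all the vertices already present.

\begin{definition}\label{def:legs}
Let $k\geq2$ be an integer and let $H$ be a connected graph with vertices $v_1,\dots,v_n$. Put
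$G_0:=H$. For $j=1,\dots,n$, obtain $G_j$ from $G_{j-1}$ by adding
\[
  k\,|V(G_{j-1})| \quad\text{new disjoint paths, each with}\quad k^{n-j}\quad\text{vertices,}
\]
and joining one end of each to $v_j$ by an edge. These paths are the \emph{legs at $v_j$}; they do
not contain $v_j$. Let $G:=G_n$. For $v\in V(H)$, the \emph{spider} $S_v$ consists of $v$ and the
vertices of all legs at~$v$.
\end{definition}

The next lemma shows that a decomposition with small bags is \emph{anchored} at every spider, in
the sense that some vertex of the spider has a bag meeting that same spider.

\begin{lemma}\label{lem:legs}
In the setting of Definition~\ref{def:legs}, let $(T,\B)$ be a tree decomposition of $G$ such that
$T$ is a spanning tree of $G$ and every bag has fewer than $k$ vertices. Then $T_{S_v}$ meets $S_v$
for every $v\in V(H)$.
\end{lemma}

\begin{proof}
Let $v=v_j$. The bags indexed by $V(G_{j-1})$ contain fewer than $k|V(G_{j-1})|$ vertices in total,
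so some leg $L$ at $v_j$ avoids all of them. By~\eqref{eq:connected}, $T_L$ is then a connected
subgraph of $G-V(G_{j-1})$. The components of this graph are the legs at $v_j,\dots,v_n$, so $T_L$
lies in a single leg $L'$ at some $v_i$ with $i\geq j$. The bags indexed by $L'$ cover $L$, and
hence
\[
  k^{n-j}=|L|<k\,|L'|=k^{n-i+1}.
\]
This forces $i=j$. Thus both $L$ and $T_L$ lie in $S_v$.
\end{proof}

\section{Construction}\label{sec:construction}

For $H$ we take two complete binary trees with corresponding leaves joined by edges. This is the
reflected-tree of~\cite{BCHHIM}, except that the recursion starts from an edge instead of a vertex.

\begin{definition}
The graph $H_1$ is a single edge, whose ends are its \emph{left root} and \emph{right root}. For
$r\geq2$, the graph $H_r$ consists of two disjoint copies of $H_{r-1}$, a new left root adjacent to
the left roots of both copies, and a new right root adjacent to the right roots of both copies.
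\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[dot/.style={circle,draw=black,thin,inner sep=2.4pt}]
  \node[dot,fill=white,label=left:{$s_3$}]  (s3) at (-4,0) {};
  \node[dot,fill=white,label=right:{$t_3$}] (t3) at (4,0) {};
  \node[dot,fill=gray!60,label=above:{$s_2$}] (s2) at (-2.4,1) {};
  \node[dot,fill=gray!60,label=above:{$t_2$}] (t2) at (2.4,1) {};
  \node[dot,fill=black,label=above:{$s_1$}] (s1) at (-0.8,1.5) {};
  \node[dot,fill=black,label=above:{$t_1$}] (t1) at (0.8,1.5) {};
  \node[dot,fill=gray!60] (a) at (-0.8,0.5) {};
  \node[dot,fill=gray!60] (b) at (0.8,0.5) {};
  \node[dot,fill=white] (c) at (-2.4,-1) {};
  \node[dot,fill=white] (d) at (2.4,-1) {};
  \node[dot,fill=white] (e) at (-0.8,-0.5) {};
  \node[dot,fill=white] (f) at (0.8,-0.5) {};
  \node[dot,fill=white] (g) at (-0.8,-1.5) {};
  \node[dot,fill=white] (h) at (0.8,-1.5) {};
  \draw (s2)--(a)--(b)--(t2);
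  \draw (s3)--(c)--(e)--(f)--(d)--(t3);
  \draw (c)--(g)--(h)--(d);
  \draw[line width=2pt] (s3)--(s2)--(s1)--(t1)--(t2)--(t3);
\end{tikzpicture}
\caption{A path between the roots of $H_3$ (bold), with the sets $Q_1$ (black), $Q_2$ (grey), and
$Q_3$ (white) from Lemma~\ref{lem:nested}.}
\label{fig:nested}
\end{figure}

A path between the roots leaves one copy unused at every level; see Figure~\ref{fig:nested}.

\begin{lemma}\label{lem:nested}
Let $P$ be a path from the left root to the right root of $H_r$. Then $P$ has $2r$ vertices, say
$P=s_r\dots s_1t_1\dots t_r$, and there are disjoint connected sets
$Q_1,\dots,Q_r\subseteq V(H_r)$ with $s_i,t_i\in Q_i$ for every~$i$.
\end{lemma}

\begin{proof}
For $r=1$, take $Q_1=V(H_1)$. For $r\geq2$, deleting the ends $s_r$ and $t_r$ of $P$ leaves a path
from the left root to the right root of one copy of $H_{r-1}$. Induction gives
$Q_1,\dots,Q_{r-1}$ inside that copy. Let $Q_r$ consist of $s_r$, $t_r$, and the other copy.
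\end{proof}

The three lemmas now combine to give the theorem.

\begin{restated}
Let $k$ be a positive integer. Some connected graph $G$ of treewidth~$2$ has the property that
every tree decomposition of $G$ indexed by a minor of $G$ has width at least~$k$.
\end{restated}

\begin{proof}
Since $k$ is arbitrary, it suffices to force a bag with at least $k$ vertices for each $k\geq2$.
Let $G$ be the graph given by Definition~\ref{def:legs} with $H=H_k$. The graph $H_k$ is
series-parallel and contains a cycle, and pendant paths do not increase its treewidth. So $G$ is
connected and has treewidth~$2$.

Suppose that $(T,\B)$ is a tree decomposition of $G$ in which $T$ is a minor of $G$ and every bag
has fewer than $k$ vertices. By Lemma~\ref{lem:spanning}, we may assume that $T$ is a spanning
tree of $G$. The path in $T$ between the roots of $H_k$ cannot enter a leg, so it lies in $H_k$.
Write it as $s_k\dots s_1t_1\dots t_k$ and take $Q_1,\dots,Q_k$ from Lemma~\ref{lem:nested}. The
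sets
\[
  X_i:=\bigcup_{v\in Q_i}S_v \qquad (1\leq i\leq k)
\]
are disjoint and connected.

Every edge of a spider is a bridge of $G$ and so belongs to $T$. Hence, for each $i$, the spiders
$S_{s_i}$ and $S_{t_i}$ lie in different components of $T-s_1t_1$. Both are subsets of $X_i$, so
the subtree $T_{X_i}$ meets both by Lemma~\ref{lem:legs}, and therefore contains $s_1$. Thus
$B_{s_1}$ meets each of the $k$ disjoint sets $X_1,\dots,X_k$, a contradiction.
\end{proof}

In this construction $n=|V(H_k)|=2^{k+1}-2$, and each step of Definition~\ref{def:legs} multiplies
the number of vertices by at most $k^{n+1}$. So $|V(G)|\leq nk^{n(n+1)}=2^{2^{O(k)}}$, as claimed
in the introduction.

\section{The 2-connected case}\label{sec:2conn}

Attaching the legs to edges instead of vertices gives the following strengthening.

\begin{theorem}
The graph $G$ in Theorem~\ref{thm:main} can be chosen to be $2$-connected.
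\end{theorem}

\begin{proof}
Again we fix $k\geq2$ and force a bag with at least $k$ vertices. Let $H=H_{k+1}$ have edges
$e_1,\dots,e_n$. Build $G$ as in Definition~\ref{def:legs}, but join the two ends of each leg added
in step $j$ to the two ends of $e_j$, creating a path parallel to $e_j$. Let $S_e$ be the set of
vertices of the legs on the edge~$e$.

The graph $G$ is series-parallel and contains a cycle, so it has treewidth~$2$. Every vertex of $H$
lies on a path between the roots, and the roots are joined by two internally disjoint paths, so
$H$ is $2$-connected. As $G$ arises from $H$ by adding ears, it too is $2$-connected.

As before, suppose that $(T,\B)$ is a tree decomposition of $G$ in which $T$ is a spanning tree and
every bag has fewer than $k$ vertices. The components of $G-V(G_{j-1})$ are still the legs added
in steps $j,\dots,n$. So the proof of Lemma~\ref{lem:legs} shows that $T_{S_e}$ meets $S_e$ for
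every $e\in E(H)$.

Let $W$ be the path in $T$ between the roots. Replacing each passage of $W$ through a leg by the
corresponding edge gives a path $s_{k+1}\dots s_1t_1\dots t_{k+1}$ in $H$. Take
$Q_1,\dots,Q_{k+1}$ from Lemma~\ref{lem:nested}, and let $f$ be an edge of $W$ between $s_1$ and
$t_1$. The $k$ sets
\[
  X_i:=Q_i\cup S_{s_is_{i-1}}\cup S_{t_it_{i-1}} \qquad (2\leq i\leq k+1)
\]
are disjoint and connected. Each vertex of $S_{s_is_{i-1}}$ is joined in $T$ to $s_i$ or $s_{i-1}$
by a path along its own leg, and this path avoids $f$. So $S_{s_is_{i-1}}$ lies in the component of
$T-f$ containing $s_1$. Likewise, $S_{t_it_{i-1}}$ lies in the component containing $t_1$. The
subtree $T_{X_i}$ meets both sets, so it contains $f$. The bag at either end of $f$ therefore
meets all $k$ sets $X_i$, a contradiction.
\end{proof}

\end{document}
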